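\documentclass[preprint,amsmath,amssymb,a4paper]{revtex4}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\im}{\mathop{\mathrm{Im}}}

\begin{document}

\title{Relating lung pressure to the onset of tori and robust chaos in the
two-mass model of the vocal folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
As pain grows, the spectrograms of newborn cries pass from harmonics to
two-frequency patterns and then to bands of noise. This has been attributed to
bifurcations of the vocal folds. We prove that the two-mass model contains such
a sequence. For an open set of lightly damped tissues, with arbitrarily small
left--right asymmetry, raising the lung pressure alone gives a limit cycle, a
subharmonic cycle, an attracting two-torus and a Lorenz-like attractor. The
chaos persists over a whole interval of pressures and gives the glottal flow a
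continuous spectral component. The route passes through no three-torus.
\end{abstract}

\maketitle

\section{Introduction}
Voice is produced by a self-sustained oscillation in which the air stream feeds
energy to the vocal folds. The standard low-dimensional description is the
two-mass model of Ishizaka and Flanagan \cite{IF}, in the simplified form of
Steincke and Herzel \cite{SH}. Its equilibria and oscillation threshold are
understood analytically \cite{lucero93}. Entrainment of unequal folds has been
treated by averaging in a one-mass model \cite{lucero15}. Subharmonics, tori
and chaos have been found in the two-mass model by simulation
\cite{SH,jiang}; see \cite{svec} for a recent review. We know of no proof that
the model has a chaotic attractor.

The cry of the newborn is rich in these phenomena \cite{mende,robb}, and they
affect how much pain a listener perceives \cite{corvin}. Facchini, Bellieni,
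Marchettini, Pulselli and Tiezzi \cite{facchini} sorted the cries of 40 newborns
by pain score. They found periodic signals at low scores, two main frequencies
at medium scores and noise bands at high scores. They proposed that pain, acting
through lung pressure and muscle tension, drives the folds along the sequence
\emph{limit cycle $\to$ two-torus $\to$ chaos}, which they identified with the
Ruelle--Takens--Newhouse scenario \cite{NRT}. The sequence was inferred from
spectrograms and was not derived from equations of motion.

Here we derive it, with the pressure as the only varying quantity. We also show
that the chaotic stage is robust, so that no stable periodic window interrupts
it, and we obtain the spectral signature of each stage. The method follows an
idea of Shil'nikov, Shil'nikov and Turaev \cite{SST}: the Shimizu--Morioka
system is a normal form for certain degenerate bifurcations, and its Lorenz
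attractor is inherited by the original system. This idea has been applied to
H\'enon-like maps \cite{GOST,OT}, and the persistence of the attractor under
periodic perturbation is due to Turaev and Shil'nikov \cite{TS}. We reach the
normal form through a 1:2 resonant double Hopf point, whose periodic solutions
were classified in \cite{LL}. The main new step is to find such a point in the
vocal fold model and to determine the signs of its coefficients.

\section{Materials and Methods}
\subsection{The model}
Each fold $\alpha=L,R$ has a lower mass ($i=1$) and an upper mass ($i=2$). The
glottal areas are $a_i=a_{0i}+l(x_{iL}+x_{iR})$. As long as $0<a_2<a_1$ there
are no collisions, and the equations of \cite{SH} are
\begin{equation}\label{model}
\begin{split}
m_{1\alpha}\ddot x_{1\alpha}+r_{1\alpha}\dot x_{1\alpha}+k_{1\alpha}x_{1\alpha}
+k_{c\alpha}(x_{1\alpha}-x_{2\alpha})&=l\,d\,P\,(1-a_2^2/a_1^2),\\
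m_{2\alpha}\ddot x_{2\alpha}+r_{2\alpha}\dot x_{2\alpha}+k_{2\alpha}x_{2\alpha}
+k_{c\alpha}(x_{2\alpha}-x_{1\alpha})&=0 .
\end{split}
\end{equation}
All motions below stay in this region. Here $P$ is the lung pressure and $l,d$
are fixed lengths. The masses, stiffnesses, dampings and rest areas $a_{0i}$ are
the \emph{tissue parameters}. The signal is the glottal flow $U$, which at fixed
$P$ is proportional to $a_2$.

Fix a reference fold with positive $m_1,m_2,k_1,k_2,k_c$ and natural angular
frequencies $\omega_1<\omega_2$. In this section we assume
\begin{equation}\label{hyp}
k_1/m_1<k_2/m_2,\qquad \omega_2\ne2\omega_1 .
\end{equation}
Choose the unit of time so that $\omega_1=1$, and put $\Omega=\omega_2$. The
lower mode has shape $(1,s)$ with $s>0$, where $k_1-m_1=k_c(s-1)$ and
$k_2-m_2=k_c(1-s)/s$. Hence (\ref{hyp}) gives $s<1$. Set
\[
k=\frac{k_cs}{m_1},\qquad j=\frac{k_c}{m_2s},\qquad J=\frac{4j}{3},
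\qquad\text{so that}\quad \Omega^2=1+j+k .
\]

Give both folds the reference values of $m_i$ and $k_c$. For small
$\epsilon>0$ put
\[
r_{iL}=r_{iR}=\epsilon m_i\gamma_i,\qquad
k_{iL}=k_i+\epsilon m_i(h_i+e_i),\qquad k_{iR}=k_i+\epsilon m_i(h_i-e_i).
\]
Fix $\bar a>0$. Given $P_0>0$, choose the rest areas so that there is an
equilibrium with $a_1=\bar a$, $a_2=s\bar a$ at $P=P_0$. This is possible
because the force is then a known constant and the springs are linear. Thus the
equilibrium glottis has the shape of the lower mode.

Write $a_1=\bar a(1+u)$, $a_2=s\bar a(1+v)$ and $\mathbf u=(u,v)$. Let
$\tilde{\mathbf u}=(\tilde u,\tilde v)$ be the left--right differences of the
displacements from equilibrium, scaled in the same way. With $P=P_0(1+p)$ and
$g=2l^2dP_0s^2/(m_1\bar a)$, Eq.~(\ref{model}) becomes
\begin{equation}\label{scaled}
\begin{split}
\ddot{\mathbf u}+\epsilon\gamma\dot{\mathbf u}+(K+\epsilon h)\mathbf u
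+\epsilon e\,\tilde{\mathbf u}&=(f,0),\\
\ddot{\tilde{\mathbf u}}+\epsilon\gamma\dot{\tilde{\mathbf u}}
+(K+\epsilon h)\tilde{\mathbf u}+\epsilon e\,\mathbf u&=0,
\end{split}
\qquad K=\begin{pmatrix}1+k&-k\\-j&1+j\end{pmatrix}.
\end{equation}
The matrices $\gamma,h,e$ are diagonal with entries $\gamma_i,h_i,e_i$. In terms
of $\xi=v-u$,
\begin{equation}\label{force}
f=-g(1+p)\left[\frac{2\xi}{1+u}+\frac{\xi^2}{(1+u)^2}\right]+gp\,(s^{-2}-1).
\end{equation}
At $p=0$ this expands as
\begin{equation}\label{taylor}
f=-2g\xi+g(2\xi u-\xi^2)+2g(\xi^2u-\xi u^2)+\dots
\end{equation}
At $\epsilon=0$, subtracting the two components of the first line of
(\ref{scaled}) gives
\begin{equation}\label{xi}
\ddot\xi+\Omega^2\xi=-f .
\end{equation}

\subsection{A resonant equilibrium}
\begin{lemma}\label{L1}
For all small $\epsilon>0$ one can choose $\gamma_i>0$, $h_i$, $e_i$ and $g>0$,
bounded as $\epsilon\to0$, so that the following hold at $p=0$.
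\begin{enumerate}
\item[(i)] The equilibrium has simple eigenvalues $\lambda_A=i\omega_A$,
$\lambda_B=i\omega_A/2$ and their conjugates, with $\omega_A\to1$. Their
eigenvectors have nonzero $v$-components. The other four eigenvalues have
negative real parts.
\item[(ii)] The map from $(\gamma,e,g)$ to
$(\re\lambda_A,\ \re\lambda_B,\ \im\lambda_B-\frac12\im\lambda_A)$ has rank
three.
\item[(iii)] $\sigma:=\partial_p\re\lambda_A>0$.
\item[(iv)] In the normal form on the centre manifold,
\[
\dot A=\lambda_AA+q_AB^2+cA|A|^2+\dots,\qquad
\dot B=\lambda_BB+q_BA\bar B+\dots,
\]
one has $\im(q_Aq_B)\ne0$ and $\re c<0$.
\end{enumerate}
\end{lemma}

\emph{Proof. Step 1: eigenvalues.} Put $g=g_0+\epsilon g_1$, where
$\Omega^2-2g_0=1/4$. At $\epsilon=0$ the linearized system has the four modes of
Table~\ref{modes}, as direct substitution shows. A diagonal perturbation acts on
a mode, to first order, through the average of its entries with the weights in
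the table. Denote the averages of $\gamma,h,e$ for mode $S$ by
$\Gamma_S,H_S,E_S$, and likewise for the other modes.

\begin{table}[h]
\caption{Modes at $\epsilon=0$. The weights are the componentwise products of
the left and right vectors, and add up to one.}\label{modes}
\begin{tabular}{cccccc}
\hline
Mode & Variable & Frequency & Right vector & Left vector & Weights\\
\hline
$S$ & $\mathbf u$ & $1$ & $(1,1)$ & $(-J,1+J)$ & $(-J,1+J)$\\
$B$ & $\mathbf u$ & $1/2$ & $(1+J,J)$ & $(1,-1)$ & $(1+J,-J)$\\
$D$ & $\tilde{\mathbf u}$ & $1$ & $(1,1)$ & $(j,k)/(j+k)$ & $(j,k)/(j+k)$\\
$D'$ & $\tilde{\mathbf u}$ & $\Omega$ & $(k,-j)$ & $(1,-1)/(j+k)$ & $(k,j)/(j+k)$\\
\hline
\end{tabular}
\end{table}

Mode $D'$ has positive weights, so it is damped. Mode $B$ has the eigenvalue
\[
\lambda_B=\tfrac i2+\epsilon\left[-\tfrac12\Gamma_B+i(H_B-2g_1)\right]
+O(\epsilon^2).
\]
Take $\gamma_1=J$ and $\gamma_2=1+J$. Then $\Gamma_B=0$ and
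\begin{equation}\label{gam}
0<\Gamma_D<1+J<1+2J=\Gamma_S .
\end{equation}

Modes $S$ and $D$ have the same frequency. Writing
$\lambda=i+\epsilon\Lambda+\dots$, $Z_S=\Gamma_S-iH_S$ and
$Z_D=\Gamma_D-iH_D$, their amplitudes satisfy
\begin{equation}\label{block}
(2\Lambda+Z_S)S=iE_SD,\qquad(2\Lambda+Z_D)D=iE_DS .
\end{equation}
The parameter $g_1$ does not enter, because $\xi=0$ in mode $S$. The weights of
$S$ and $D$ are linearly independent, so $H_S,H_D,E_S,E_D$ can be chosen freely.
For a large constant $Q$, fixed in Step 4, take
\[
H_S=\Gamma_S,\qquad H_D=-\Gamma_D,\qquad E_D=Q,\qquad
E_S=-2\Gamma_S\Gamma_D/Q .
\]
The roots of $(2\Lambda+Z_S)(2\Lambda+Z_D)=-E_SE_D$ are then $\Lambda=0$ and
$\Lambda=-(Z_S+Z_D)/2$. The second has negative real part. The first defines
$\lambda_A$, with $S=1$ and $D=Q(1+i)/(2\Gamma_D)$. Since the roots are
distinct, the eigenvalues and eigenvectors are smooth in $\epsilon$ and in the
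parameters, up to $\epsilon=0$.

The three quantities in (ii), divided by $\epsilon$, therefore extend smoothly
to $\epsilon=0$. There they equal
\[
\re\Lambda,\qquad-\tfrac12\Gamma_B,\qquad H_B-2g_1-\tfrac12\im\Lambda ,
\]
and they all vanish if $g_1=H_B/2$. The second depends on $\gamma_1$ but not on
$E_S$ or $g_1$. The first does not depend on $g_1$, and
$\partial\Lambda/\partial E_S=-Q/[2(Z_S+Z_D)]$ has nonzero real part. So the
Jacobian with respect to $(\gamma_1,E_S,g_1)$ is triangular and invertible. The
implicit function theorem gives (i) and (ii), with these three parameters
corrected by $O(\epsilon)$. In particular $\omega_A=1+O(\epsilon^2)$.

\emph{Step 2: the pressure.} The $SS$ entry of the spectral projector of
(\ref{block}) onto the root $\Lambda=0$ is
\begin{equation}\label{chi}
\chi=\frac{Z_D}{Z_S+Z_D}=\frac{2\Gamma_D(\Gamma_D+i\Gamma_S)}{|Z_S+Z_D|^2},
\qquad\im\chi>0 .
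\end{equation}
By the left vectors in Table~\ref{modes}, a resonant term of amplitude $\hat f$
in $f$ contributes, up to a factor $1+O(\epsilon)$,
\begin{equation}\label{proj}
\tfrac i2J\chi\,\hat f\ \text{ to }\dot A,\qquad\text{or}\qquad
-i\hat f\ \text{ to }\dot B .
\end{equation}
At $\epsilon=0$, Eqs.~(\ref{force}) and (\ref{xi}) show that the equilibrium
moves with $p$ to $\xi=-4g(s^{-2}-1)p+O(p^2)$. The derivative of $f$ there in
the direction $(1,1)$ is $2g\xi+O(p^2)$. By (\ref{proj}),
\[
\sigma=4Jg^2(s^{-2}-1)\im\chi+O(\epsilon)>0 .
\]

\emph{Step 3: quadratic terms.} To leading order
$u=A+(1+J)B+\text{c.c.}$ and $\xi=-B+\text{c.c.}$ In (\ref{taylor}) the
coefficient of $A\bar B$ is $-2g$ and that of $B^2$ is $-g(3+2J)$. Hence
\[
q_Aq_B=J(3+2J)g^2\chi+O(\epsilon),
\]
which is not real.

\emph{Step 4: the cubic term.} Neither $0$ nor $2i\omega_A$ is an eigenvalue,
and the resonant quadratic terms vanish when $B=0$. So $c$ is given by the usual
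Hopf calculation \cite{kuz}. By (\ref{hyp}), the linear responses at frequencies
$0$ and $2\omega_A$ converge to those of the $\epsilon=0$ system.

The $v$-equation in (\ref{scaled}) shows that the eigenvector of $\lambda_A$ has
$\xi=\epsilon\zeta+O(\epsilon^2)$, where
\[
\zeta=-(h_2+i\gamma_2+e_2D)/j .
\]
Every nonlinear term in (\ref{taylor}) contains $\xi$. To first order in
$\epsilon$, only $2g\xi u$ and $-2g\xi u^2$ therefore contribute. By (\ref{xi}),
the first of these adds to $\xi$ the terms
\[
\tfrac8{15}\epsilon g\,(\zeta A^2+\text{c.c.})
-8\epsilon g(\zeta+\bar\zeta)|A|^2 .
\]
The coefficient of $A|A|^2$ in $f$ is then $\epsilon f_3+O(\epsilon^2)$, with
\[
f_3=\tfrac{16}{15}g^2\zeta-16g^2(\zeta+\bar\zeta)-2g(2\zeta+\bar\zeta)
=-(n_1\re\zeta+i\,n_2\im\zeta),
\]
\[
n_1=\tfrac{464}{15}g^2+6g,\qquad n_2=2g-\tfrac{16}{15}g^2,\qquad |n_2|<n_1 .
\]
By (\ref{proj}), $\re c=-\frac12\epsilon J\im(\chi f_3)+O(\epsilon^2)$.

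Solving for $e_2$ gives $e_2=[jE_S+J(j+k)E_D]/[(1+J)j+Jk]$. Thus, as
$Q\to\infty$, we have $\zeta=-CQ^2(1+i)+O(1)$ with $C>0$. By (\ref{chi}),
$\im(\chi f_3)$ is a positive multiple of
\[
Q^2(n_1\Gamma_S+n_2\Gamma_D)+O(1),
\]
and the bracket is positive by (\ref{gam}). Fixing $Q$ large and then taking
$\epsilon$ small gives $\re c<0$. \hfill$\square$

\subsection{Reduction to three slow variables}
Fix $\epsilon$ from now on. Near the equilibrium and the parameters of
Lemma~\ref{L1} there are coordinates, of any prescribed finite smoothness in the
state and in all parameters, with two properties \cite[Ch.~5]{SSTC}. Four centre
variables obey an autonomous system, and the other four decay exponentially. It
is therefore enough to find attractors of the centre system.

We shall compare it with the Shimizu--Morioka system $X'=V_\mu(X)$, where
$X=(x,y,z)$ and
\begin{equation}\label{SM}
x'=y,\qquad y'=(\mu-z)x-\nu y,\qquad z'=-z+x^2 .
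\end{equation}

\begin{lemma}\label{L2}
Fix $\nu>0$, an integer $r$, and bounded ranges for $X$ and $\mu$. For small
$\eta>0$ put $\tau=2|\re c|\eta^2$. There are a tissue within $O(\eta)$ of that
of Lemma~\ref{L1}, an increasing linear function $p(\mu)$, and coordinates
$(X,\theta)$ in which the centre system is
\begin{equation}\label{red}
\frac{dX}{d\theta}=\frac{\tau}{\omega_A}\left[V_\mu(X)+O(\eta^{1/2})\right],
\qquad\dot\theta=\omega_A+O(\eta).
\end{equation}
The points $(x,y,z,\theta+2\pi)$ and $(-x,-y,z,\theta)$ are identified. The
error is uniform in $\theta$, together with its derivatives in $(X,\mu)$ up to
order $r$. The same holds if the tissue parameters are changed by at most
$\eta^5$.
\end{lemma}

\emph{Proof.} Remove the nonresonant terms up to degree five. The remaining
polynomial commutes with $(A,B)\mapsto(e^{2i\phi}A,e^{i\phi}B)$. In the region
$|A|=O(\eta)$, $|B|=O(\eta^{5/2})$ the system is therefore
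\[
\dot A=A\,\Phi(|A|^2)+q_AB^2+O(\eta^6),\qquad
\dot B=B\,\Psi(|A|^2)+A\bar B\,\Upsilon(|A|^2)+O(\eta^6).
\]
Here $\Phi=\lambda_A+c|A|^2+\dots$, $\Psi=\lambda_B+\dots$ and
$\Upsilon=q_B+\dots$ are polynomials that depend smoothly on the parameters. Let
$b=|q_B|$, $\beta=|\im(q_Aq_B)|/b$ and $\kappa=\mathrm{sign}\im(q_Aq_B)$, all
evaluated at the resonant point. Substitute
\[
A=\rho e^{i\theta},\qquad
B=(w_1+iw_2)\exp\left[\tfrac i2(\theta+\arg\Upsilon)+\tfrac{i\kappa\pi}4\right],
\]
and write $N=-\re\Psi$, $\delta=\im\Psi-\frac12\im\Phi$, $G=\rho|\Upsilon|$.
Suppose that $\rho$ is comparable to $\eta$, that $w_2=O(\eta^{7/2})$, and that
the parameters are within $O(\eta)$ of the resonant point. Then
$\dot\theta=\im\Phi+O(\eta^4)$ and, up to $O(\eta^6)$,
\[
\dot\rho=\rho\re\Phi-\beta w_1^2,\qquad
\dot w_1=-Nw_1-\kappa(G+\kappa\delta)w_2,\qquad
\dot w_2=-Nw_2-\kappa(G-\kappa\delta)w_1 .
\]

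By (ii) and the implicit function theorem, the parameters can be moved by
$O(\eta)$ so that, at $\rho=\eta$ and $p=0$,
\[
\re\Phi=0,\qquad N=\frac{\nu\tau}2,\qquad
G-\kappa\delta=\frac{\nu^2\tau^2}{8b\eta}.
\]
For $\rho-\eta=O(\eta^3)$ and $p=O(\eta^4)$, Taylor expansion now gives
\begin{align*}
\dot\rho&=-\tau(\rho-\eta)+\sigma\eta p-\beta w_1^2+O(\eta^6),\\
\dot w_1&=-\tfrac12\nu\tau w_1-2\kappa b\eta\,w_2+O(\eta^{11/2}),\\
\dot w_2&=-\tfrac12\nu\tau w_2
-\kappa\left[\frac{\nu^2\tau^2}{8b\eta}+b(\rho-\eta)\right]w_1+O(\eta^6).
\end{align*}
Finally, with $R^2=\tau^3/(2b^2\beta\eta)$, put
\[
\rho=\eta+\frac{\tau^2(\mu-z)}{2b^2\eta},\quad w_1=Rx,\quad
w_2=-\frac{\kappa R\tau}{2b\eta}\left(y+\frac{\nu x}2\right),\quad
p=\frac{\tau^3\mu}{2b^2\sigma\eta^2}.
\]
These quantities have the sizes assumed above, and $p$ increases with $\mu$ by
(iii). Substitution gives $\dot X=\tau[V_\mu(X)+O(\eta^{1/2})]$. Dividing by
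$\dot\theta$ gives (\ref{red}).

A derivative in $X$ or $\mu$ does not worsen any estimate, because each scaled
variable is multiplied by a power of $\eta$ at least equal to the size of the
corresponding unscaled one. A change of the tissue by $\eta^5$ adds only terms
$O(\eta^6)$ to the three slow equations. \hfill$\square$

\subsection{The limit system}
We use one computer-assisted result, due to Capi\'nski, Turaev and
Zgliczy\'nski \cite{CTZ}. It rests on a criterion of Shil'nikov, a proof of
which is given in \cite{OT}.

\begin{quote}
There is $\nu_0\approx1.724$ such that (\ref{SM}) has a Lorenz attractor for an
open set of $(\nu,\mu)$ accumulating at $(\nu_0,\nu_0+1)$.
\end{quote}

The property of a Lorenz attractor that we need is pseudohyperbolicity
\cite{TS,OT}. There is a compact attracting set on which the tangent space
splits into a uniformly contracted line and a plane that dominates it, and areas
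in this plane grow exponentially. We fix such a pair $(\nu,\mu_L)$ with
$\nu<2$ and
\[
\mu_L>\mu_H:=\nu(1+\nu)/2 .
\]
This is possible because $\nu_0<2$ implies $\nu_0(1+\nu_0)/2<\nu_0+1$.

\section{Results}
A \emph{limit measure} of an orbit is a weak limit of its time averages along
a sequence of times tending to infinity. The corresponding \emph{power spectrum}
is the measure whose Fourier transform is the autocorrelation of $U$.

\begin{theorem}
Let positive reference values satisfy $k_1/m_1\le k_2/m_2$, and let
$\Delta>0$. There are pressure intervals $I_1<I_2<I_3<I_4$ and a nonempty open
set of tissue parameters with the following properties. The masses and
stiffnesses lie within $\Delta$ of the reference values, the dampings lie in
$(0,\Delta)$, and all left--right ratios lie within $\Delta$ of one. For every
tissue in the set, the model (\ref{model}) has:
\begin{enumerate}
\item for $P\in I_1$, an attracting limit cycle with period within $\Delta$ of
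$2\pi/\omega_1$;
\item for $P\in I_2$, an attracting limit cycle on which $U$ has least period
within $\Delta$ of $4\pi/\omega_1$;
\item for $P\in I_3$, an attracting invariant two-torus. For a set of $P$ of
positive measure the motion on it is quasiperiodic, and the spectrum consists of
lines at integer combinations of two incommensurate frequencies;
\item for $P\in I_4$, an attracting set with a neighbourhood in which every
orbit has a positive Lyapunov exponent. For Lebesgue almost every orbit in this
neighbourhood, each limit measure has positive entropy, and its power spectrum
has a nonzero absolutely continuous part.
\end{enumerate}
\end{theorem}

A slight increase of $k_2$ lets us assume (\ref{hyp}). We take $\epsilon$ small
in Lemma~\ref{L1}, and then $\eta$ small in Lemma~\ref{L2} with $r=10$. The last
sentence of Lemma~\ref{L2} provides the open set of tissues. Since $P$ increases
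with $\mu$, it remains to find four ordered compact intervals of $\mu$. We use
two observations.

First, let $M_1$ be the first return map to $\theta=0$ and let $M=M_1^2$. By
(\ref{red}), $M_1$ is close to the symmetry $(x,y,z)\mapsto(-x,-y,z)$ and $M$ is
close to the identity. Given $T>0$, put $n=\lfloor T\omega_A/4\pi\tau\rfloor$.
As $\eta\to0$, the map $F=M^n$ converges in $C^r$, jointly in $(X,\mu)$, to the
time-$T$ map of (\ref{SM}) on any compact set where that map is defined.

Second, the signal determines the state. Consider the map that sends a point of
the centre manifold to $(U,\dot U,\ddot U,\dddot U)$. By (i), its derivative at
the equilibrium is a Vandermonde matrix of four distinct eigenvalues times an
invertible diagonal matrix. So it is injective on a neighbourhood that does not
depend on $\eta$.

\subsection{Low pressure (periodic cry)}
For $\mu<0$ the origin of (\ref{SM}) is a hyperbolic sink. On any compact
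interval of such $\mu$, the map $F$ has a unique fixed point near the origin,
and it is attracting. Since $M_1$ commutes with $F$, it fixes this point too.
The corresponding cycle has period $2\pi/\omega_A+O(\eta)$, which proves part 1.

For $\mu>0$ there are two further equilibria, $O_\pm=(\pm\sqrt\mu,0,\mu)$. Their
characteristic polynomial is
\[
\Pi(\lambda)=\lambda(\lambda+\nu)(\lambda+1)+2\mu .
\]
By the Routh--Hurwitz criterion they are sinks for $0<\mu<\mu_H$. On any compact
subinterval they give two attracting fixed points of $F$, which $M_1$ exchanges.
The resulting cycle has least period $4\pi/\omega_A+O(\eta)$. So does $U$,
because it determines the state. This proves part 2.

\subsection{Medium pressure (two frequencies)}
At $\mu=\mu_H$ we have $\Pi=(\lambda^2+\omega^2)(\lambda+m)$, where
$\omega^2=\nu$ and $m=1+\nu$. The type of this Hopf bifurcation is known
\cite{LP}. We repeat the calculation because we also need the change in
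frequency.

Put $x=\sqrt\mu(1+\hat x)$ and $z=\mu(1+\hat z)$. Then
\[
\hat x''+\nu\hat x'+\mu\hat z(1+\hat x)=0,\qquad
\hat z'+\hat z=2\hat x+\hat x^2 .
\]
Expand $\hat x=We^{i\omega t}+x_2W^2e^{2i\omega t}+\text{c.c.}+x_0|W|^2+\dots$,
and similarly $\hat z$, with coefficients $z_1,z_2,z_0$. Balancing harmonics
gives $z_1=2/(1+i\omega)$ and
\[
z_0=-\frac4m,\quad x_0=-\frac{3+\nu}m,\quad x_2=(1-i\omega)Y,\quad
(1+i\omega)z_2=-2+(8-4i\omega)Y,
\]
where $Y=(3+5i\omega)/[6(m+2i\omega)]$. At third order,
\begin{equation}\label{amp}
2i\omega(m+i\omega)\,W'=-\left[2(\mu-\mu_H)+\mu_H\Theta|W|^2\right]W,
\end{equation}
with
\[
\Theta=4x_0+4Y+(1+i\omega)(z_0+z_2)
=-2-\frac{4(4+\nu+i\omega)}m+\frac{2(9+5\nu+12i\omega)}{3(m+2i\omega)} .
\]
For $0<\nu<2$,
\[
\frac{\im[\Theta(m-i\omega)]}\omega=\frac{4(1+12\nu-\nu^2)}{m(m^2+4\nu)}>0,
\qquad
\frac{\im\Theta}\omega=-\frac4m+\frac{4(\nu-3)}{3(m^2+4\nu)}<0 .
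\]
The linear growth rate in (\ref{amp}) is $(\mu-\mu_H)/(m^2+\nu)$, and by the
first inequality the cubic coefficient has negative real part. So a hyperbolic
attracting cycle surrounds $O_+$ for $\mu$ slightly above $\mu_H$. Its frequency
is $\omega+\mu_H\im\Theta\,|W|^2/(2\nu)+\dots$. By the second inequality, its
period $T_\mu$ is not constant. Choose a compact interval of such $\mu$, below
$\mu_L$, with different periods at its ends.

By the persistence of normally hyperbolic manifolds \cite{HPS}, $F$ has an
attracting invariant $C^r$ circle near this cycle. The circle is locally unique
and depends smoothly on $\mu$. The map $M$ commutes with $F$ and is close to the
identity, so it preserves the circle. The map $M_1$ sends it to a disjoint
circle near $O_-$. Its orbits under the flow therefore fill an attracting
two-torus.

The rotation number of $M$ on the circle is
$(4\pi\tau/\omega_A)(T_\mu^{-1}+o(1))$. It is continuous and not constant, so
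its values cover an interval. For almost every rotation number, a $C^r$ circle
diffeomorphism is $C^{r-2}$ conjugate to a rotation \cite{herman79}. Almost
every number is also Diophantine with exponent small enough for the return time
to be cohomologous to a constant. For such values the flow on the torus is
conjugate to an irrational linear flow, and $U$ has the stated line spectrum.

To see that these values occur on a set of $\mu$ of positive measure, we use
Herman's argument \cite{herman77}. At such a $\mu$, the $C^1$ conjugacy shows
that the rotation number changes by at most $C_\mu|\mu'-\mu|$ when $\mu$ is
replaced by $\mu'$. A function with this property at each point of a null set
maps that set to a null set. Here the image has positive measure, so the set of
$\mu$ is not null. This proves part 3.

\subsection{High pressure (noise bands)}
Take $\mu=\mu_L$. By pseudohyperbolicity there are a time $T$, a bounded open
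set $\mathcal U$, and a continuous field of cones around planes on
$\overline{\mathcal U}$, such that the time-$T$ map of (\ref{SM})
\begin{itemize}
\item sends $\overline{\mathcal U}$ into $\mathcal U$;
\item sends each cone strictly inside the cone at the image point;
\item multiplies area by more than $2$ on every plane in a cone.
\end{itemize}
These conditions are $C^1$-open. They hold for $F$ on an interval of $\mu$
around $\mu_L$, once $\eta$ is small.

It follows that $\|DF^\ell\|\ge2^{\ell/2}$ for all $\ell\geq1$ at every point of
$\mathcal U$. Return times are bounded, so each such orbit has a positive
Lyapunov exponent. The same holds for every orbit of (\ref{model}) near the
equilibrium whose centre variables enter $\mathcal U$. The set
$\mathcal K=\bigcap_{\ell\ge0}F^\ell(\mathcal U)$ is attracting, and its orbits
under the flow form the attracting set of part 4.

The cones give a dominated splitting on $\mathcal K$. We apply Theorem F of
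Crovisier, Yang and Zhang \cite{CYZ}:
\begin{quote}
Let a compact invariant set of a $C^1$ diffeomorphism have a dominated
splitting. For Lebesgue almost every point whose $\omega$-limit set lies in this
set, each limit measure has entropy at least the integral of the logarithmic
Jacobian along the dominating bundle.
\end{quote}
A cut-off extends $F$ to a diffeomorphism of the three-sphere, so the theorem
applies and gives entropy at least $\log2$. After passing to a subsequence, each
limit measure of the flow is a finite-to-one image of the suspension of a limit
measure of $F$. By Abramov's formula it has positive entropy. By Fubini's
theorem in the coordinates of Section~II\,C, this holds for almost every initial
state of the full model in the neighbourhood.

Fix such a measure, and let $\mathcal P$ be the Pinsker $\sigma$-algebra of the
time-one map, that is, its largest factor of zero entropy. The whole flow
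preserves $\mathcal P$, since it commutes with the time-one map. If $U$ were
$\mathcal P$-measurable, so would be its time translates and their derivatives.
These determine the state, so the entropy would be zero. Hence $U$ has a nonzero
component orthogonal to $L^2(\mathcal P)$.

By the Rokhlin--Sinai theorem \cite{rokhlin}, the time-one map has Lebesgue
spectrum on this orthogonal complement. So the spectrum of $U$ sampled at
integer times has a nonzero absolutely continuous part. Sampling folds the
frequency axis onto a circle, which keeps a singular measure singular. The power
spectrum of $U$ itself therefore has a nonzero absolutely continuous part. This
completes the proof of the theorem. \hfill$\square$

No invariant three-torus occurs along this route. The divergence of (\ref{SM})
is $-(1+\nu)$. So, for small $\eta$, the map $M$ contracts volume on any fixed
ball of $X$, for all $\mu$ from the first interval to the last. An invariant
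three-torus in this region would cut $\theta=0$ in an invariant closed surface.
The volume enclosed by that surface would be preserved, which is impossible.

\section{Conclusions}
The three classes of cry reported in \cite{facchini} have exact counterparts in
the two-mass model: harmonic lines, two-frequency lines, and a spectrum with a
continuous part. They appear in the observed order as the lung pressure rises at
fixed tissue, with a subharmonic stage between the first two. The chaotic stage
survives every small change of the parameters. Since no three-torus is involved,
observing this sequence does not by itself identify the Ruelle--Takens--Newhouse
scenario.

Some asymmetry is needed for this mechanism, although it may be arbitrarily
small. For identical folds the difference variables are damped. The sum
variables form a four-dimensional system with negative trace, which cannot have
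two neutral pairs of eigenvalues.

The resonant point lies near familiar values. The standard adult parameters
\cite{SH} are $m_1=0.125$~g, $m_2=0.025$~g, $k_1=80$~N/m, $k_2=8$~N/m,
$k_c=25$~N/m, $l=1.4$~cm and $d=0.25$~cm. They satisfy the hypothesis of the
theorem once $k_2$ is raised to at least $16$~N/m. For $k_2=18$~N/m and
$\bar a=0.06$~cm$^2$, the formulas of Section~II give, as $\epsilon\to0$,
$s\approx0.94$, a fundamental near $129$~Hz, $P_0\approx760$~Pa and
$a_{01}\approx a_{02}\approx0.05$~cm$^2$. For other reference values the rest
areas can be negative, which describes folds pressed together at rest.

The theorem is local. It requires light damping and concerns small oscillations
without collision. The pressure intervals have relative width of order
$\eta^4$, and we give no numerical bounds on $\epsilon$ or $\eta$. We do not
describe the bifurcations between $I_3$ and $I_4$, nor how much power the
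continuous spectrum carries. No recordings were analysed. That pain acts through
the lung pressure, and that newborn folds operate near this resonance, remain
physiological hypotheses. The mechanism suggests a test of them: a line at half
the fundamental should appear before the second frequency does, and should then
acquire sidebands.

\end{document}
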